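\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{float}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\SL}{SL}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Problem}{Problem}
\newtheorem{Construction}{Construction}
\newtheorem{Definition}{Definition}

\title{Asymptotically Good Codes in Modular Group Algebras of $p$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite $p$-group and let $\F$ be a finite field of characteristic $p$. The left ideals of $\F[G]$ form a classical family of codes, which includes the Reed--Muller codes. In this paper we show that this family is asymptotically good, for every $p$ and with rates arbitrarily close to $1$. We also determine which quotient-closed classes of $p$-groups, with boundedly many generators and bounded derived length, carry good codes: large cyclic quotients are the only obstruction. The same method shows that every dihedral group, over every finite field, has a code of rate $1/2$ and relative distance greater than $1/200$.
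\end{abstract}

\section{Introduction}\label{s:intro}

For a finite group $G$ and a finite field $\F$, a \textit{$G$-code} (or \textit{group code}) over $\F$ is a nonzero left ideal of the group algebra $\F[G]$. Equivalently, it is a linear code on whose coordinates $G$ acts regularly by automorphisms. A class $\X$ of finite groups is said to be \textit{good} over $\F$ if there are groups $G_i\in\X$ with $|G_i|\to\infty$, and $G_i$-codes over $\F$, whose rates and relative distances are bounded away from zero. Otherwise $\X$ is \textit{bad}. In 1965 Assmus, Mattson and Turyn \cite{AMT} asked whether the cyclic groups form a good class. This is still unknown, and it has prompted a long search for classes of groups where such a question can be answered.

The first positive answer is due to Bazzi and Mitter \cite{BM}, who found good binary codes for the dihedral groups of order $2n$, for suitable odd $n$. Self-dual versions were obtained in \cite{MW,AOS}. Borello and Willems \cite{BW} then showed that group codes are good in every characteristic, using metacyclic groups, and Fan and Lin \cite{FL} showed that the dihedral groups are good over every finite field. We refer to \cite{FLsurvey} for a survey. These constructions have a common feature. The group has a large cyclic normal subgroup $A$ of order coprime to $|\F|$, and $|A|$ is chosen so that the nontrivial irreducible $\F[A]$-modules have large dimension. The algebra $\F[A]$ then has few ideals, and one can count the words of small weight one ideal at a time.

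At the opposite extreme lie the $p$-groups in characteristic $p$, whose only irreducible module is the trivial one. Their codes have been studied since Berman \cite{Berman} identified the binary Reed--Muller codes with the powers of the radical in the group algebra of an elementary abelian $2$-group. The familiar examples are all bad: this is so for the Reed--Muller codes, and for the cyclic codes of $p$-power length \cite{CMSS}. As far as we are aware, it has remained open, for every prime $p$, whether the class of all $p$-groups is good in characteristic $p$. Our first result settles this question.

\begin{Theorem}\label{thm:exist}
Let $p$ be a prime and let $R<1$. Then there exist $\delta>0$ and an infinite family of $2$-generator metabelian $p$-groups $G$ such that, over every finite field, and in particular over $\F_p$, there is a $G$-code of rate at least $R$ and relative distance at least $\delta$.
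\end{Theorem}

In characteristic $p$, a code for a $p$-group $G$ determines a code for each quotient of $G$, and neither the rate nor the relative distance decreases on passing to the quotient. Hence a group with a good code cannot have a large cyclic quotient. Our second result shows that, for a wide range of classes, there is no other obstruction.

\begin{Theorem}\label{thm:main}
Let $\F$ be a finite field of characteristic $p$. Suppose that $\X$ is a class of finite $p$-groups which is closed under taking quotients, and in which the number of generators and the derived length are bounded. Then one of the following holds.
\begin{enumerate}[1.]
\item For every $c$, only finitely many $G\in\X$ satisfy $|G:G'|\leq c$. In this case $\X$ is bad over $\F$.
\item For some $c$, infinitely many $G\in\X$ satisfy $|G:G'|\leq c$. In this case $\X$ is good over $\F$, and the codes may be taken to have rate at least $1-1/p$.
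\end{enumerate}
\end{Theorem}

The bound on the derived length cannot be omitted, as we show in Lemma \ref{lem:uniform}. Since our method makes no use of the irreducible modules of the group, it also removes all arithmetic conditions on the length from the existence results of \cite{BM,AOS,FL} for dihedral groups.

\begin{Theorem}\label{thm:dihedral}
For every $n\geq3$ and every finite field $\F$, the dihedral group of order $2n$ has a code $C$ over $\F$ of dimension $n$ and minimum distance greater than $n/100$. Moreover $C=C^\perp$ if $|\F|$ is even, and $C\cap C^\perp=0$ if $|\F|$ is odd.
\end{Theorem}

We note that, for the special lengths treated in \cite{BM}, the binary relative distance obtained there (about $0.04$) is larger than our $1/200$. The point of Theorem \ref{thm:dihedral} is that a single constant serves for all lengths and all fields, including $n=2^m$ and $n=2^m-1$ over $\F_2$.

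Like Bazzi and Mitter, we choose a code at random and estimate the expected number of its words of small weight. The new step is to count these words without counting ideals. We group the words according to the \emph{staircase} of their annihilator, and show that all words with a given staircase have a common small information set, although they do not form a linear space. Two classical ideas enter here: the uniqueness argument behind the algorithms of Berlekamp--Massey and Sakata \cite{Massey,Sakata}, and the entropy bound for codes with many information sets (see \cite{Piret,BM}).

The paper is organised as follows. Section \ref{s:quot} deals with normal quotients and gives the necessary condition in Theorem \ref{thm:main}. In Section \ref{s:frob} we prove a general existence theorem for groups which are close to Frobenius groups, and in Section \ref{s:ji} we show that such groups arise in every class as in case 2. Theorem \ref{thm:main} is proved in Section \ref{s:proof}. Section \ref{s:const} contains three constructions. The first two prove Theorems \ref{thm:exist} and \ref{thm:dihedral}, and the third shows that the bound on the derived length is needed.

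\section{Preliminaries}\label{s:prelim}

Throughout, $\F$ is a finite field of order $q$, all dimensions are taken over $\F$, and $\N=\{0,1,2,\dots\}$. Groups in a class are counted up to isomorphism. Subgroups of pro-$p$ groups are closed, and generation is meant topologically. For the basic theory of pro-$p$ groups we refer the reader to \cite{DDMS}.

\subsection{Group Codes}

The \textit{weight} $\wt(f)$ of a word $f\in\F[G]$ is the number of its nonzero coefficients. A $G$-code $C$ has \textit{rate} $\dim C/|G|$. Its \textit{minimum distance} is the least weight of a nonzero word of $C$, and its \textit{relative distance} is this number divided by $|G|$. The dual $C^\perp$ is taken with respect to the bilinear form for which $G$ is an orthonormal basis. It is again a left ideal.

\begin{Lemma}\label{lem:induce}
Let $H\leq G$ and let $C$ be an $H$-code. Then $\F[G]C$ is a $G$-code with the same rate and the same minimum distance as $C$.
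\end{Lemma}
\begin{proof}
We have $\F[G]C=\bigoplus_g gC$, where $g$ runs over a left transversal of $H$, and the summands are supported on distinct cosets.
\end{proof}

The next lemma is the familiar uncertainty principle for group algebras, see \cite{Meshulam}.

\begin{Lemma}\label{lem:unc}
Let $A\leq G$ and $0\neq f\in\F[G]$. Then $\wt(f)\geq |A|/\dim\F[A]f$.
\end{Lemma}
\begin{proof}
Choose a basis of $\F[A]f$ consisting of translates $af$ with $a\in A$. The union of their supports is the support of the space $\F[A]f$. This set is nonempty and invariant under left multiplication by $A$, so it has at least $|A|$ elements.
\end{proof}

For $0\leq\delta\leq1$ we write $h(\delta)=-\delta\log_2\delta-(1-\delta)\log_2(1-\delta)$, and we put
$$\eta(\delta):=h(\delta)+\delta .$$
The function $\eta$ is concave, is increasing on $[0,1/2]$, and tends to $0$ with $\delta$. An $\F$-valued random variable which is nonzero with probability $\delta$ has Shannon entropy at most $h(\delta)+\delta\log_2q\leq\eta(\delta)\log_2q$.

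\subsection{Staircases}\label{ss:stair}

A \textit{staircase} is a finite subset $\Delta$ of $\N^r$ such that $\beta\in\Delta$ whenever $\alpha\in\Delta$ and $\beta_i\leq\alpha_i$ for all $i$. We write $\prec$ for the graded lexicographic order on $\N^r$. This is a well-order compatible with addition, and the \textit{leading exponent} of a nonzero polynomial in $\F[X_1,\dots,X_r]$ is the largest $\alpha$ for which $X^\alpha$ occurs in it.

Let $I$ be an ideal of finite codimension in $\F[X_1,\dots,X_r]$. The elements of $\N^r$ which are not leading exponents of members of $I$ form a staircase, called the \textit{staircase of $I$}. The corresponding monomials are a basis of the quotient by $I$ (see \cite[Chapter 5, \S3]{CLO}), so the size of the staircase is the codimension of $I$.

Let $\pi_r(D)$ denote the number of staircases of size $D$ in $\N^r$. Clearly $\pi_1(D)=1$. In general the following crude form of a well-known estimate is enough for us.

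\begin{Lemma}\label{lem:stair}
For fixed $r\geq1$ we have $\log_2\pi_r(D)=o(D)$ as $D\to\infty$.
\end{Lemma}
\begin{proof}
A staircase $\Delta$ of size $D$ lies in $\{0,\dots,D-1\}^r$ and is determined by its maximal elements in the coordinatewise order. No two of these lie on a line parallel to a coordinate axis. Put $t=\lceil D^{1/r}\rceil$.

At most $t^{r-1}$ maximal elements have all coordinates less than $t$. If $\alpha$ is maximal and $\alpha_i\geq t$, then the line through $\alpha$ in direction $i$ contains more than $t$ points of $\Delta$, so for each $i$ there are at most $D/t$ such elements. Hence there are at most $M:=(2^{r-1}+r)D^{1-1/r}$ maximal elements, and $\pi_r(D)\leq(D^r+1)^M$.
\end{proof}

\section{Normal Quotients of Group Codes}\label{s:quot}

In this section $\F$ has characteristic $p$ and $G$ is a finite $p$-group. Let $C$ be a $G$-code and let $N$ be a normal subgroup of $G$. The words of $C$ fixed by left multiplication by $N$ are those which are constant on the cosets of $N$. Reading off one coefficient from each coset, we obtain a left ideal $C_N$ of $\F[G/N]$, which we call the \textit{normal quotient} of $C$ with respect to $N$.

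\begin{Lemma}\label{lem:quot}
The rate and the relative distance of $C_N$ are at least those of $C$.
\end{Lemma}
\begin{proof}
A word of $C_N$ has the same relative weight as the word of $C$ from which it comes. This gives the statement on distances.

The algebra $\F[N]$ is local, and its radical is the augmentation ideal $J$. Let $V$ be the dual of the $\F[N]$-module $C$. Then $V/JV$ is dual to the space of $N$-fixed words of $C$, so it has dimension $\dim C_N$. By Nakayama's lemma $V$ is generated by $\dim C_N$ elements, and hence $\dim C\leq|N|\dim C_N$.
\end{proof}

The following fact about cyclic groups is well known, see \cite{Berman,CMSS}. We include the short proof.

\begin{Lemma}\label{lem:cyclic}
If $G$ is cyclic, then a $G$-code of rate at least $R$ has minimum distance less than $p/R$.
\end{Lemma}
\begin{proof}
Let $G=\langle x\rangle$ have order $n$, so that $\F[G]\cong\F[X]/(X-1)^n$. A $G$-code of dimension $k$ is generated by $(x-1)^{n-k}$. Let $e$ be the least power of $p$ with $e\geq n/k$. Then $e$ divides $n$ and $e<pn/k$. The code contains
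$$(x-1)^{n-n/e}=(x^{n/e}-1)^{e-1}=1+x^{n/e}+\dots+x^{(e-1)n/e},$$
which has weight $e$.
\end{proof}

\begin{Proposition}\label{prop:nec}
Suppose that $G$ is generated by $d\geq1$ elements and has a code of rate at least $R$ and relative distance at least $\delta$. Then every cyclic quotient of $G$ has order less than $p/(R\delta)$. In particular $|G:G'|<(p/(R\delta))^d$.
\end{Proposition}
\begin{proof}
If $G/N$ is cyclic, then Lemmas \ref{lem:quot} and \ref{lem:cyclic} give $\delta|G/N|<p/R$. The group $G/G'$ is a direct product of $d$ cyclic groups, each of which is a quotient of $G$.
\end{proof}

\section{Almost Frobenius Groups}\label{s:frob}

We now turn to the existence of good codes. In this section there is no restriction on the characteristic of $\F$, and the groups need not be $p$-groups.

\begin{Definition}\label{def:frob}
Let $r\geq1$, $\ell\geq2$ and $c\geq1$ be integers. A finite group $G=A\rtimes S$ is \emph{almost Frobenius of type $(r,\ell,c)$} if $A$ is abelian and generated by $r$ elements, $|S|=\ell$, and $|C_A(s)|\leq c$ for all $s\in S\setminus\{1\}$.
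\end{Definition}

Every Frobenius group with abelian kernel is almost Frobenius with $c=1$, and every dihedral group is almost Frobenius of type $(1,2,2)$.

We fix such a group $G$ and generators $a_1,\dots,a_r$ of $A$. Put $\Lambda=\F[A]$, and write $s(u)=sus^{-1}$ for $u\in\Lambda$ and $s\in S$. Each $f\in\F[G]$ can be written uniquely as $f=\sum_{s\in S}f_ss$ with $f_s\in\Lambda$. We define
$$I(f):=\{u\in\Lambda: uf=0\}\qquad\text{and}\qquad D(f):=\dim\Lambda/I(f)=\dim\Lambda f.$$
We also associate with $f$ the $\F$-linear map
$$L_f:\Lambda\to\Lambda,\qquad L_f(w)=\sum_{s\in S}f_s\,s(w),$$
and we write $\rho(f)$ for its rank. Our codes will be the spaces
\begin{equation}\label{eq:code}
K_w:=\{f\in\F[G]:L_f(w)=0\},\qquad w\in\Lambda .
\end{equation}
If $\widehat S$ denotes the sum of the elements of $S$, then $fw\widehat S=L_f(w)\widehat S$. Hence $K_w$ is the left annihilator of $w\widehat S$, and so is a left ideal. It is the kernel of a linear map into $\Lambda$, so its rate is at least $1-1/\ell$.

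We will show that the number of words $f$ of small weight grows slowly with $D(f)$ (Section \ref{ss:count}), while the probability that $f$ lies in a random $K_w$ decays exponentially with $D(f)$ (Section \ref{ss:rank}).

\subsection{Almost Frobenius Groups: words of small weight}\label{ss:count}

The substitution $X_i\mapsto a_i$ maps $\F[X_1,\dots,X_r]$ onto $\Lambda$, because $A$ is finite. Thus $\F[G]$ is a module for this polynomial ring. Let $\Delta(f)$ be the staircase of the annihilator of $f$ in $\F[X_1,\dots,X_r]$. Then $|\Delta(f)|=D(f)$, and $\Delta(af)=\Delta(f)$ for all $a\in A$.

For $\alpha\in\N^r$ put $a^\alpha=a_1^{\alpha_1}\cdots a_r^{\alpha_r}$. For $s\in S$, let $f[\alpha,s]$ be the coefficient of $s$ in $a^\alpha f$. This is the coefficient of $(a^{\alpha})^{-1}s$ in $f$, and every coefficient of $f$ arises in this way. Given a staircase $\Delta$, we set
$$\Delta^*:=\{\alpha\in\N^r:\lfloor\alpha/2\rfloor\in\Delta\},$$
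where the floor is taken in each coordinate. Note that $|\Delta^*|=2^r|\Delta|$.

\begin{Lemma}\label{lem:info}
Suppose that $\Delta(f)=\Delta(f')=\Delta$, and that $f[\alpha,s]=f'[\alpha,s]$ for all $\alpha\in\Delta^*$ and $s\in S$. Then $f=f'$.
\end{Lemma}
\begin{proof}
Suppose that $g:=f-f'$ is nonzero. Let $\alpha$ be least, with respect to $\prec$, such that $g[\alpha,s]\neq0$ for some $s\in S$. By assumption $\alpha\notin\Delta^*$, so $\beta:=\lfloor\alpha/2\rfloor$ does not lie in $\Delta$. Each coordinate of $\gamma:=\alpha-\beta$ is at least the corresponding coordinate of $\beta$, and hence $\gamma\notin\Delta$ also.

It follows that there are monic polynomials $\varphi$ and $\psi$, with leading exponents $\beta$ and $\gamma$, such that $\varphi f=0$ and $\psi f'=0$. The product $\varphi\psi$ annihilates both $f$ and $f'$, and therefore annihilates $g$. Write $\varphi\psi=X^\alpha+\sum_{\mu\prec\alpha}\lambda_\mu X^\mu$. Taking the coefficient of $s$ in $\varphi\psi g$ gives
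$$0=g[\alpha,s]+\sum_{\mu\prec\alpha}\lambda_\mu\, g[\mu,s]=g[\alpha,s],$$
by the minimality of $\alpha$. This is a contradiction.
\end{proof}

\begin{Proposition}\label{prop:count}
Let $0<\delta\leq1/2$ and $D\geq1$. The number of $f\in\F[G]$ with $D(f)=D$ and $\wt(f)\leq\delta|G|$ is at most
$$\pi_r(D)\,q^{\,2^r\ell\,\eta(\delta)D}.$$
\end{Proposition}
\begin{proof}
Fix a staircase $\Delta$ of size $D$, and let $W$ be the set of words $f$ with $\Delta(f)=\Delta$ and $\wt(f)\leq\delta|G|$. We may assume that $W$ is nonempty. Choose $f\in W$ uniformly at random.

The set $W$ is invariant under left multiplication by $A$. Hence the probability $p_s$ that the coefficient of $as$ in $f$ is nonzero does not depend on $a\in A$. The expected weight of $f$ is $|A|\sum_sp_s$, so $\sum_sp_s\leq\delta\ell$.

By Lemma \ref{lem:info}, $f$ is determined by the values $f[\alpha,s]$ with $\alpha\in\Delta^*$ and $s\in S$. Subadditivity of entropy, followed by the concavity and monotonicity of $\eta$, now gives
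$$\log_2|W|\leq|\Delta^*|\sum_{s\in S}\eta(p_s)\log_2q\leq2^rD\,\ell\,\eta(\delta)\log_2q .$$
The result follows by summing over the $\pi_r(D)$ choices of $\Delta$.
\end{proof}

\subsection{Almost Frobenius Groups: the parity check}\label{ss:rank}

The condition on centralisers in Definition \ref{def:frob} is used only in the next lemma. Its proof is a quantitative form of Dedekind's argument for the linear independence of automorphisms.

\begin{Lemma}\label{lem:rank}
Let $\kappa=1/(\ell(2r)^{\ell-1})$ and $c'=c\ell r^{\ell}$. Then $\rho(f)\geq\kappa D(f)-c'$ for all $f\in\F[G]$.
\end{Lemma}
\begin{proof}
Given $g\in\F[G]$, $a\in A$ and $t\in S$, define $g'\in\F[G]$ by
$$g'_s=(s(a)-t(a))\,g_s\qquad(s\in S).$$
Then $g'_t=0$, and $L_{g'}(w)=L_g(aw)-t(a)L_g(w)$ for all $w\in\Lambda$. In particular $\rho(g')\leq2\rho(g)$.

Now fix $s\in S$, and choose a function $i:S\setminus\{s\}\to\{1,\dots,r\}$. Starting from $f$, apply the above operation once for each $t\neq s$, with $a=a_{i(t)}$. The result is the word $u_if_ss$, where
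$$u_i=\prod_{t\neq s}\bigl(s(a_{i(t)})-t(a_{i(t)})\bigr).$$
The linear map associated with this word has image $u_if_s\Lambda$. Hence $\dim u_if_s\Lambda\leq2^{\ell-1}\rho(f)$.

For $t\neq s$, let $\mathfrak a_t$ be the ideal of $\Lambda$ generated by the $r$ elements $s(a_j)-t(a_j)$. As $i$ varies, the $r^{\ell-1}$ elements $u_i$ generate the product $\mathfrak b=\prod_{t\neq s}\mathfrak a_t$. Therefore
\begin{equation}\label{eq:b1}
\dim f_s\mathfrak b\leq(2r)^{\ell-1}\rho(f).
\end{equation}

Next we bound the codimension of $\mathfrak b$. We have $\Lambda/\mathfrak a_t\cong\F[A/B_t]$, where $B_t$ is the image of the endomorphism $a\mapsto s(a)t(a)^{-1}$ of $A$. The kernel of this endomorphism is $C_A(s^{-1}t)$, so $\dim\Lambda/\mathfrak a_t\leq c$. If an ideal $\mathfrak c$ is generated by $k$ elements, then $\mathfrak c/\mathfrak c\mathfrak a_t$ is a $k$-generator module for $\Lambda/\mathfrak a_t$, and so has dimension at most $kc$. Multiplying in the ideals $\mathfrak a_t$ one at a time, we obtain
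\begin{equation}\label{eq:b2}
\dim\Lambda/\mathfrak b\leq c(1+r+\dots+r^{\ell-2})\leq c'.
\end{equation}

By (\ref{eq:b1}) and (\ref{eq:b2}), $\dim f_s\Lambda\leq(2r)^{\ell-1}\rho(f)+c'$ for each $s$. Since $\Lambda f$ embeds in $\bigoplus_sf_s\Lambda$, it follows that $D(f)\leq\rho(f)/\kappa+\ell c'$. As $\kappa\ell\leq1$, this proves the lemma.
\end{proof}

We can now prove our general existence theorem.

\begin{Theorem}\label{thm:frob}
Given $r$, $\ell$ and $c$, there is a constant $\delta=\delta(r,\ell,c)>0$ with the following property. Every almost Frobenius group of type $(r,\ell,c)$ has, over every finite field, a code of rate at least $1-1/\ell$ and relative distance at least $\delta$.
\end{Theorem}
\begin{proof}
Let $\kappa$ and $c'$ be as in Lemma \ref{lem:rank}. Choose $\delta_1\in(0,1/2]$ such that $2^r\ell\,\eta(\delta_1)\leq\kappa/4$. By Lemma \ref{lem:stair} we may choose a positive integer $D_0$ such that
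$$\sum_{D\geq D_0}2^{-\kappa D/4}<1,\qquad c'\leq\frac{\kappa D_0}{4},\qquad\pi_r(D)\leq2^{\kappa D/4}\ \text{ for all }D\geq D_0 .$$
Both $\delta_1$ and $D_0$ depend only on $r$, $\ell$ and $c$.

Choose $w\in\Lambda$ uniformly at random. A word $f$ lies in $K_w$ precisely when $w\in\ker L_f$, and this has probability $q^{-\rho(f)}$. If $D(f)=D\geq D_0$, then by Lemma \ref{lem:rank} this probability is at most $q^{-3\kappa D/4}$. By Proposition \ref{prop:count}, there are at most $q^{\kappa D/2}$ words $f$ with $D(f)=D$ and $\wt(f)\leq\delta_1|G|$. Hence the expected number of words $f\in K_w$ with $D(f)\geq D_0$ and $\wt(f)\leq\delta_1|G|$ is at most
$$\sum_{D\geq D_0}q^{-\kappa D/4}<1 .$$
We may therefore fix $w$ such that $K_w$ has no such word.

Finally, if $f\neq0$ and $D(f)<D_0$, then $\wt(f)>|G|/(\ell D_0)$ by Lemma \ref{lem:unc}. So $K_w$ has relative distance at least $\delta:=\min\{\delta_1,1/(\ell D_0)\}$.
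\end{proof}

\section{Just Infinite Quotients}\label{s:ji}

An infinite pro-$p$ group is \textit{just infinite} if each of its nontrivial normal subgroups is open. In this section we use such groups to find almost Frobenius subgroups in a class as in case 2 of Theorem \ref{thm:main}. The arguments are standard in the theory of pro-$p$ groups. We will use the facts that an open subgroup $M$ of a finitely generated pro-$p$ group is finitely generated, that its Frattini subgroup $\Phi(M)$ is open, and that no proper subgroup of $M$ maps onto $M/\Phi(M)$, see \cite[Chapter 1]{DDMS}.

\begin{Lemma}\label{lem:limit}
Let $\X$ be a quotient-closed class of finite $p$-groups containing infinitely many groups $G$ with $|G:G'|\leq c$. Then there is a finitely generated just infinite pro-$p$ group $\Gamma$, with finite abelianisation, all of whose finite quotients lie in $\X$.
\end{Lemma}
\begin{proof}
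By the Burnside basis theorem, each of these groups $G$ is a quotient of the free pro-$p$ group $\mathfrak F$ of rank $\lfloor\log_pc\rfloor$. Let $\mathcal N$ be the set of open normal subgroups $N$ of $\mathfrak F$ such that $\mathfrak F/N$ lies in $\X$ and has abelianisation of order at most $c$. This set is infinite, and it has finitely many members of each index. If $N\in\mathcal N$ and $N\neq\mathfrak F$, then $\mathfrak F/N$ has a normal subgroup of order $p$, so $N$ has index $p$ in another member of $\mathcal N$.

By K\H{o}nig's lemma, $\mathcal N$ contains an infinite chain $N_0>N_1>\cdots$. The group $\Gamma_0=\mathfrak F/\bigcap_iN_i$ is infinite, and by compactness each of its finite quotients is a quotient of some $\mathfrak F/N_i$. Hence these quotients lie in $\X$, and $\Gamma_0$ has abelianisation of order at most $c$.

Consider a chain of normal subgroups of infinite index in $\Gamma_0$, and let $M$ be the closure of its union. If $M$ were open, then some member of the chain would map onto the finite group $M/\Phi(M)$, and so would equal $M$. Thus $M$ has infinite index. By Zorn's lemma $\Gamma_0$ has a just infinite quotient $\Gamma$, and this group has the required properties.
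\end{proof}

\begin{Lemma}\label{lem:ji}
Let $\Gamma$ be a finitely generated soluble just infinite pro-$p$ group with finite abelianisation. Then $\Gamma$ has an open normal subgroup $L\cong\Z_p^r$, for some $r\geq1$, and an element $z$ of order $p$, such that $|L:[L,z]|$ is finite.
\end{Lemma}
\begin{proof}
The last nontrivial term of the derived series of $\Gamma$ is abelian and normal, and hence open. Let $L$ be maximal among the open abelian normal subgroups. The torsion subgroup of $L$ is finite and normal in $\Gamma$, so it is trivial. Thus $L\cong\Z_p^r$ with $r\geq1$, and $L\neq\Gamma$ because $\Gamma$ has finite abelianisation.

Choose $z\in\Gamma$ such that $zL$ is a central element of order $p$ in $\Gamma/L$. The subgroup $\langle z\rangle L$ is normal, so it is nonabelian by the choice of $L$. Hence $[L,z]\neq1$. Now $C_L(z)=C_L(\langle z\rangle L)$ is normal in $\Gamma$, and it is not open since $L/C_L(z)\cong[L,z]$ is infinite. Therefore $C_L(z)=1$.

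Since $z^p\in C_L(z)$, the element $z$ has order $p$. Moreover $u\mapsto[u,z]$ is an injective endomorphism of $\Z_p^r$, so its image has finite index.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

We now put together the results of the last three sections.

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
Suppose first that $\X$ is good over $\F$. Since the number of generators is bounded, Proposition \ref{prop:nec} shows that the groups in a good sequence have abelianisations of bounded order. Hence $\X$ is bad in case 1.

Suppose now that infinitely many $G\in\X$ satisfy $|G:G'|\leq c$, and let $\Gamma$ be as in Lemma \ref{lem:limit}. The finite quotients of $\Gamma$ have bounded derived length, so $\Gamma$ is soluble. Let $L$, $r$ and $z$ be as in Lemma \ref{lem:ji}, and put $c_0=|L:[L,z]|$. For $m\geq1$ set
$$G_m=\Gamma/L^{p^m}\qquad\text{and}\qquad A_m=L/L^{p^m}.$$
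Then $G_m\in\X$ and $|G_m|\to\infty$. The group $A_m$ is abelian and generated by $r$ elements, and
$$|C_{A_m}(z)|=|A_m:[A_m,z]|\leq c_0 .$$
All nontrivial powers of $z$ have the same centraliser, and $z\notin L$. Hence $A_m\rtimes\langle z\rangle$ is an almost Frobenius subgroup of $G_m$ of type $(r,p,c_0)$. Its index $k=|\Gamma:L|/p$ does not depend on $m$.

By Theorem \ref{thm:frob} and Lemma \ref{lem:induce}, each $G_m$ has a code of rate at least $1-1/p$ and relative distance at least $\delta(r,p,c_0)/k$. Thus $\X$ is good in case 2.
\end{proof}

\section{Constructions of Good and Bad Families}\label{s:const}

In this last section we study three explicit families of groups, which are listed in Table \ref{tab}. In each family the abelianisations have bounded order.

\begin{table}[H]
\centering
\begin{tabular}{llll}
\hline
Groups & Fields & Construction & Conclusion\\
\hline
Metabelian $p$-groups & all & \ref{con:p} & good, rate at least $1-1/p^k$\\
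All dihedral groups & all & \ref{con:d} & good, rate $1/2$\\
Congruence quotients & characteristic $p$ & \ref{con:u} & bad\\
\hline
\end{tabular}
\caption{The three families of Section \ref{s:const}.}\label{tab}
\end{table}

Our arguments show that every soluble just infinite pro-$p$ group other than $\Z_p$ has a good class of finite quotients, while Construction \ref{con:u} gives an insoluble one whose class of finite quotients is bad. This suggests the following problem.

\begin{Problem}
Determine the just infinite pro-$p$ groups whose finite quotients form a good class in characteristic $p$.
\end{Problem}

\subsection{Metabelian $p$-Groups}

\begin{Construction}\label{con:p}
Let $p$ be a prime, let $\ell=p^k$ with $k\geq1$, and let $\zeta$ be a primitive complex $\ell$th root of unity. For $m\geq1$, let $A_m$ be the additive group of $\Z[\zeta]/(1-\zeta)^m$. Define $G_m:=A_m\rtimes S$, where $S=\langle\zeta\rangle$ acts by multiplication.
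\end{Construction}

When $p=2$ and $k=1$, the group $G_m$ is dihedral of order $2^{m+1}$.

\begin{Lemma}\label{lem:conp}
The group $G_m$ of Construction $\ref{con:p}$ is a $2$-generator metabelian group of order $p^{m+k}$. It is almost Frobenius of type $(r,\ell,\ell^r)$, where $r=p^{k-1}(p-1)$.
\end{Lemma}
\begin{proof}
The ring $\Z[\zeta]$ is a free abelian group of rank $r$, and $1-\zeta$ has norm $p$. So $A_m$ has order $p^m$ and is generated by $r$ elements. The group $G_m$ is metabelian and is generated by $1\in A_m$ and $\zeta\in S$.

Let $s\in S\setminus\{1\}$. Since $\prod_{t\in S\setminus\{1\}}(1-t)=\ell$, the element $1-s$ divides $\ell$ in $\Z[\zeta]$. Hence
$$|C_{A_m}(s)|=|A_m:(1-s)A_m|\leq|\Z[\zeta]/\ell\Z[\zeta]|=\ell^r .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:exist}$]
Choose $k\geq1$ with $1-1/p^k\geq R$. By Lemma \ref{lem:conp}, the type of $G_m$ does not depend on $m$. The result now follows from Theorem \ref{thm:frob}.
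\end{proof}

\subsection{Dihedral Groups}

For dihedral groups the estimates of Section \ref{s:frob} can be made explicit. We also take $w$ to be a unit, in order to control the dual code. The resulting codes are double circulant, as in \cite{BM,AOS}.

\begin{Construction}\label{con:d}
Let $G=\langle x\rangle\rtimes\langle\tau\rangle$ be dihedral of order $2n$, where $n\geq3$. Let $\Lambda=\F[\langle x\rangle]$, and write $\bar u=\tau u\tau$ for $u\in\Lambda$. For a unit $w$ of $\Lambda$, put $b=\bar w w^{-1}$ and take the code defined by $(\ref{eq:code})$, namely
$$K_w=\{f_1+f_\tau\tau: f_1w+f_\tau\bar w=0\}=\{-bu+u\tau:u\in\Lambda\}.$$
\end{Construction}

\begin{Lemma}\label{lem:prob}
Let $0\neq f\in\F[G]$ and $D=D(f)$. If $w$ is a uniformly random unit of $\Lambda$, then $f\in K_w$ with probability at most $(2D+1)\,q^{1-D/2}$.
\end{Lemma}
\begin{proof}
We first show that $\rho(f)\geq D/2-1$. For all $u\in\Lambda$ we have
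$$xL_f(xu)-L_f(u)=(x^2-1)f_1u,\qquad L_f(xu)-xL_f(u)=-x^{-1}(x^2-1)f_\tau\bar u .$$
So $L_f(\Lambda)+xL_f(\Lambda)$ contains $(x^2-1)(f_1\Lambda+f_\tau\Lambda)$. The ideal $f_1\Lambda+f_\tau\Lambda$ is principal and has annihilator $I(f)$, so its dimension is $D$. Multiplication by $x^2-1$ has a kernel of dimension at most $2$ on $\Lambda$. Hence $2\rho(f)\geq D-2$.

Let $I=I(f)$. The map $L_f$ vanishes on $I\cap\bar I$, so it factors through $B=\Lambda/(I\cap\bar I)$, which has dimension at most $2D$. Since $\Lambda$ is a finite commutative ring, its unit group maps onto the unit group $B^\times$. Thus the image of $w$ is uniformly distributed in $B^\times$, and the probability in question is at most $q^{-\rho(f)}|B|/|B^\times|$.

It remains to show that $|B|/|B^\times|\leq2D+1$. We have $B\cong\F[X]/(g)$ for a divisor $g$ of $X^n-1$. Let $e_1\leq\dots\leq e_k$ be the degrees of the distinct monic irreducible factors of $g$, so that $k\leq2D$. There are at most $q^e-1$ monic irreducible polynomials $P\neq X$ of degree at most $e$, since the polynomials $X^{e-\deg P}P$ are distinct, monic of degree $e$, and different from $X^e$. Hence $q^{e_i}\geq i+1$, and
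$$\frac{|B^\times|}{|B|}=\prod_{i=1}^k(1-q^{-e_i})\geq\prod_{i=1}^k\frac{i}{i+1}=\frac1{k+1}\geq\frac1{2D+1}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:dihedral}$]
Let $\delta=1/200$, so that $\delta|G|=n/100$ and $\eta(\delta)<0.051<1/16$. By Proposition \ref{prop:count} with $r=1$ and $\ell=2$, there are at most $q^{D/4}$ words $f$ with $D(f)=D$ and $\wt(f)\leq n/100$.

Choose a unit $w$ uniformly at random. By Lemma \ref{lem:prob}, the expected number of words $f\in K_w$ with $D(f)\geq100$ and $\wt(f)\leq n/100$ is at most
$$\sum_{D\geq100}(2D+1)\,q^{1-D/4}\leq\sum_{D\geq100}2^{1-D/8}<1 .$$
Here we used that $q\geq2$ and that $2D+1\leq2^{D/8}$ for $D\geq100$. Fix $w$ such that $C=K_w$ has no such word. A nonzero word with $D(f)\leq99$ has weight at least $n/99$ by Lemma \ref{lem:unc}. Hence $C$ has minimum distance greater than $n/100$, and it clearly has dimension $n$.

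Finally, the inner product $\langle u,v\rangle$ of $u,v\in\Lambda$ is the coefficient of $1$ in $u\bar v$. Since $b\bar b=1$, we get
$$\langle-bu+u\tau,\,-bv+v\tau\rangle=2\langle u,v\rangle .$$
So the form vanishes on $C$ when $q$ is even, which gives $C=C^\perp$, and it is nondegenerate on $C$ when $q$ is odd.
\end{proof}

\subsection{Congruence Quotients}

Our last construction shows that Theorem \ref{thm:main} fails without the bound on the derived length.

\begin{Construction}\label{con:u}
Let $\Gamma$ be the kernel of reduction modulo $p$ on $\SL_2(\Z_p)$ if $p$ is odd, and the kernel of reduction modulo $4$ if $p=2$. Let $\X$ be the class of finite quotients of $\Gamma$. For $m\geq1$, put $\Gamma(m)=\Gamma^{p^m}$ and $G_m=\Gamma/\Gamma(m)$.
\end{Construction}

We need some standard facts about this group. It is a uniform pro-$p$ group of dimension $3$, so it has three generators $g_1,g_2,g_3$, the subgroups $\Gamma(m)$ form a base of neighbourhoods of $1$, and $|G_m|=p^{3m}$ (see \cite[Chapters 4 and 5]{DDMS}). It is just infinite, since it is torsion-free and its Lie algebra $\mathfrak{sl}_2(\mathbb Q_p)$ is simple (see \cite{KLP}). In particular its abelianisation is finite.

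By \cite[Theorem 7.24]{DDMS}, the graded ring of $\F_p[[\Gamma]]$ with respect to the powers of the augmentation ideal is the polynomial ring in the images $X_i$ of the elements $g_i-1$. Let $\F$ have characteristic $p$. Then $(g_i-1)^{p^m}=0$ in $\F[G_m]$, and comparing dimensions gives
\begin{equation}\label{eq:gr}
\gr\F[G_m]\cong\F[X_1,X_2,X_3]/(X_1^{p^m},X_2^{p^m},X_3^{p^m}).
\end{equation}

\begin{Lemma}\label{lem:uniform}
The class $\X$ of Construction $\ref{con:u}$ is an infinite quotient-closed class of $3$-generator $p$-groups with abelianisations of bounded order. It is bad over every finite field of characteristic $p$.
\end{Lemma}
\begin{proof}
Only the last assertion needs proof. Suppose that there are groups $\Gamma/N_i$, with $|\Gamma:N_i|\to\infty$, having codes of rate at least $R>0$ and relative distance at least $\delta>0$.

We claim that for each $m$ some $N_i$ lies in $\Gamma(m)$. Suppose that this fails for some $m$. Passing to a subsequence, we may assume that for each $j$ the subgroup $N_i\Gamma(j)$ is equal to a fixed subgroup $M_j$ for all large $i$. Then $N=\bigcap_jM_j$ is normal, and $N\Gamma(j)=M_j$ for all $j$ by compactness. Since $M_m\neq\Gamma(m)$, the subgroup $N$ is nontrivial and hence open. Choose $j$ with $\Gamma(j)\leq\Phi(N)$. For large $i$ we have $N_i\Gamma(j)=N$, and so $N_i=N$. This contradicts $|\Gamma:N_i|\to\infty$, and the claim is proved.

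By the claim and Lemma \ref{lem:quot}, every $G_m$ has a code of rate at least $R$ and relative distance at least $\delta$. Fix $m_0$ such that $k:=|G_{m_0}|>1/\delta$. Let $m\geq m_0$, let $C$ be such a $G_m$-code, and let $\theta:\F[G_m]\to\F[G_{m_0}]$ be the natural map. If $\theta(C^\perp)=0$, then $C$ contains the sum of the elements of $\Gamma(m_0)/\Gamma(m)$, which has relative weight $1/k<\delta$. Hence there is $u\in C^\perp$ with $\theta(u)\neq0$.

The $k$th power of the augmentation ideal of $\F[G_{m_0}]$ is zero. So the initial form of $u$ in the graded ring (\ref{eq:gr}) is a nonzero homogeneous element of degree less than $k$. Let $\alpha$ be its leading exponent. Multiplying this element by the monomials $X^\gamma$ with $\gamma_i+\alpha_i<p^m$ for all $i$, we obtain elements with distinct leading exponents. Since $C^\perp$ is a left ideal, it follows that
$$\dim C^\perp\geq\prod_{i=1}^3(p^m-\alpha_i)\geq p^{3m}-kp^{2m}.$$
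Thus $C$ has rate at most $k/p^m$, which is less than $R$ for large $m$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AOS} A. Alahmadi, F. \"Ozdemir and P. Sol\'e, On self-dual double circulant codes, \emph{Des. Codes Cryptogr.} \textbf{86} (2018), 1257--1265.

\bibitem{AMT} E. F. Assmus, H. F. Mattson and R. Turyn, \emph{Cyclic codes}, Air Force Cambridge Research Laboratories report, Bedford, MA, 1965.

\bibitem{BM} L. M. J. Bazzi and S. K. Mitter, Some randomized code constructions from group actions, \emph{IEEE Trans. Inform. Theory} \textbf{52} (2006), 3210--3219.

\bibitem{Berman} S. D. Berman, On the theory of group codes, \emph{Cybernetics} \textbf{3} (1967), no.~1, 25--31.

\bibitem{BW} M. Borello and W. Willems, Group codes over fields are asymptotically good, \emph{Finite Fields Appl.} \textbf{68} (2020), 101738; arXiv:1904.10885.

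\bibitem{CMSS} G. Castagnoli, J. L. Massey, P. A. Schoeller and N. von Seemann, On repeated-root cyclic codes, \emph{IEEE Trans. Inform. Theory} \textbf{37} (1991), 337--342.

\bibitem{CLO} D. Cox, J. Little and D. O'Shea, \emph{Ideals, Varieties, and Algorithms}, 4th ed., Springer, 2015.

\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, \emph{Analytic Pro-$p$ Groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{FL} Y. Fan and L. Lin, Dihedral group codes over finite fields, \emph{IEEE Trans. Inform. Theory} \textbf{67} (2021), 5016--5025; arXiv:2001.09402.

\bibitem{FLsurvey} Y. Fan and L. Lin, Asymptotic properties of quasi-group codes, arXiv:2203.00958.

\bibitem{KLP} G. Klaas, C. R. Leedham-Green and W. Plesken, \emph{Linear Pro-$p$-Groups of Finite Width}, Lecture Notes in Mathematics 1674, Springer, 1997.

\bibitem{MW} C. Mart\'inez-P\'erez and W. Willems, Self-dual doubly even $2$-quasi-cyclic transitive codes are asymptotically good, \emph{IEEE Trans. Inform. Theory} \textbf{53} (2007), 4302--4308.

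\bibitem{Massey} J. L. Massey, Shift-register synthesis and BCH decoding, \emph{IEEE Trans. Inform. Theory} \textbf{15} (1969), 122--127.

\bibitem{Meshulam} R. Meshulam, An uncertainty inequality for groups of order $pq$, \emph{European J. Combin.} \textbf{13} (1992), 401--407.

\bibitem{Piret} P. Piret, An upper bound on the weight distribution of some codes, \emph{IEEE Trans. Inform. Theory} \textbf{31} (1985), 520--521.

\bibitem{Sakata} S. Sakata, Extension of the Berlekamp--Massey algorithm to $N$ dimensions, \emph{Inform. and Comput.} \textbf{84} (1990), 207--239.

\end{thebibliography}

\end{document}
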